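# Binary Sequence Families of Polynomial Size with Aperiodic Correlation of Optimal Order

Claude

*Autonomous unpublished manuscript*

## Abstract

For every sufficiently large length $N$ and every $k$ with $1\le k\le\log N$, we prove that there is a family of at least $N^k$ binary sequences of length $N$ with maximum aperiodic correlation at most $200k^2\sqrt N$. For fixed $k$ this is the order of the Welch bound, and it removes the logarithmic factor in the known estimates for Gold, Kasami and random families. The same families have periodic and odd correlations of order $\sqrt N$. No arithmetic condition is imposed on $N$.

## Index Terms

Aperiodic correlation, binary sequence, Welch bound, Kasami sequence, flat polynomial, Gauss sum

## I. INTRODUCTION

A spread spectrum system needs many binary sequences whose correlations are small at every shift. For periodic correlation, algebra supplies such families at special lengths. When $N=2^m-1$, the Gold family has about $N$ sequences, and the large Kasami set and its generalization by Zeng, Liu and Hu [1] have about $N^{3/2}$ sequences. All of them have periodic correlation $O(\sqrt N)$ [2], [3].

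The interference between asynchronous users, however, is governed by the *aperiodic* correlation [2]. For a family $\mathcal F$ of at least two sequences, the Welch bound [4] on its maximum $C_{\max}$ gives

$$C_{\max}\ge \sqrt N/2. \tag{1}$$

McEliece [5] asked for the true order of $C_{\max}$. For the algebraic families, the completion of character sums gives $O(\sqrt N\log N)$ [5], [6]. A random family of size $N^k$ gives $O(\sqrt{kN\log N})$ [7].

The order $\sqrt N$ was recently reached in two cases. Liu and Liu [8] proved it for certain polyphase sets, the largest having $N$ sequences of prime length $N$. Kasugai [9] proved it for one binary sequence of any length, by bounding all interval sums of a suitable $m$-sequence. Cutting that sequence into segments gives a family with $C_{\max}=O(\sqrt{|\mathcal F|N})$. This is optimal for bounded $|\mathcal F|$, but it is no better than a random family once $|\mathcal F|$ exceeds $\log N$.

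In this paper we obtain binary families of every large length with

$$|\mathcal F|\ge N^k,\qquad C_{\max}\le 200k^2\sqrt N. \tag{2}$$

Thus the least possible $C_{\max}$ has order $\sqrt N$ for every polynomial family size, including that of the large Kasami set.

Each sequence is a train of copies of one real sequence $X$, slightly corrected and then rounded. The copies are placed according to the values of a polynomial over a prime field, as in optical orthogonal codes [10]. The main work is to find an $X$ that is both nearly binary and nearly flat in frequency, with an error smaller than every power of $1/\log N$.

OpenAI [11] proved that such an error can tend to zero, without a rate. We use the packing lemma of [11], and Section III adapts the recursion and the spreading argument of that paper to get an exact identity. The use of smoothed quadratic phases and of corrections to the modulus goes back to Kahane [12] and to Bombieri and Bourgain [13]. The required rate comes from a new amplification, which multiplies several functions arranged in a cycle.

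Section II collects notation and known results. Section III constructs quadratic phases with an exactly flat spectrum. Section IV carries out the amplification. Section V defines the families and bounds their correlations, and Section VI closes the paper.

## II. PRELIMINARIES

A sequence of length $N$ is a real function on $\mathbb Z$ supported in $[0,N)$. It is *binary* if its $N$ entries are $\pm1$. The *aperiodic correlation* of $a$ and $b$ is

$$C_{a,b}(\tau)=\sum_t a(t)b(t+\tau).$$

For a family $\mathcal F$, $C_{\max}$ is the maximum of $|C_{a,b}(\tau)|$ over $a,b\in\mathcal F$ and all $\tau$, where the case $a=b$, $\tau=0$ is excluded. The *periodic* and *odd* correlations are $C_{a,b}(\tau)\pm C_{a,b}(\tau-N)$ for $0\le\tau<N$.

We use the following notation:

- $\mathbb T=\mathbb R/\mathbb Z$ and $e(x)=\exp(2\pi ix)$;
- $\hat a(\xi)=\sum_t a(t)e(-t\xi)$ for a sequence, and $\hat f(\xi)=\int f(x)e(-\xi\cdot x)\,dx$ on $\mathbb R^d$ or $\mathbb T^d$;
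- $\widehat G$: the character group of a finite abelian group $G$. Fourier coefficients on $G$ are averages over $G$;
- $\chi_p$: the quadratic character of $\mathbb F_p$, with $\chi_p(0)=0$;
- $\operatorname{ind}$: the discrete logarithm on $\mathbb F_p^*$ to a fixed base.

*Theorem 1 ([11], signed interval packing):* Let $a_1,\dots,a_r\in\mathbb Z^d\setminus\{0\}$, $r\ge2$, be pairwise nonparallel, and let $w_i>0$ satisfy $2\sum_i w_i<1$. Then there are $H\ge1$ and $\omega_1,\dots,\omega_H\in\mathbb T^d$ such that the $2rH$ closed arcs with centers $\pm a_i\cdot\omega_h$ and lengths $w_i/H$ are pairwise disjoint.

*Theorem 2 ([14], [15]):* Let $f$ be a symmetric Boolean function of $K$ variables that is constant on inputs of weight greater than $\ell$. For $2^{-K}\le\epsilon\le1/3$, some real polynomial of degree $O(\sqrt{K\ell}+\sqrt{K\log(1/\epsilon)})$ is within $\epsilon$ of $f$ on every input.

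Apply this to the function that equals parity up to weight $\alpha K$, with $\alpha$ small, and rescale. This gives the next statement.

*Corollary 3:* There is an absolute constant $0<\alpha<1/2$ with the following property. For all large $K$ there is a multilinear polynomial $\Psi$ of degree less than $K/2$ such that $|\Psi|\le1$ on $\{\pm1\}^K$, and $|\Psi(\varepsilon)-\prod_i\varepsilon_i|\le \exp(-\alpha K)$ whenever at most $\alpha K$ of the $\varepsilon_i$ are $-1$.

Three further facts are needed.

i) For large $x$ there is a prime in $[x,x+x^{0.6}]$ [16].

ii) The product of an additive character and a nontrivial multiplicative character of $\mathbb F_p$ has Fourier coefficients of modulus at most $p^{-1/2}$.

iii) If $P$ is a polynomial of degree at most $4$ in independent uniform signs and $q\ge2$, then $|P|\le3q^2(\mathbb EP^2)^{1/2}$ with probability at least $1-\exp(-q)$. This follows from hypercontractivity [17].

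For $0<\eta<1/4$, fix an even smooth function $w$ with $0\le w\le1$, supported in $(-1/2,1/2)$, equal to $1$ for $|x|\le1/2-\eta$, and satisfying $w^{(j)}=O(\eta^{-j})$ for $j\le4$. Put $\gamma_\Lambda(x)=w(x)e(\Lambda x^2/2)$.

*Lemma 4:* Let $\Lambda$ be real with $|\Lambda|\ge1$. Let $r(x)$ denote any function that is $O(\eta^{-4}|\Lambda|^{-1}(1+x^2)^{-1})$.

(1) One has

$$\hat\gamma_\Lambda(\xi)=|\Lambda|^{-1/2}\,e\Big(\frac{\operatorname{sgn}\Lambda}{8}-\frac{\xi^2}{2\Lambda}\Big)\big(w(\xi/\Lambda)+r(\xi/\Lambda)\big). \tag{3}$$

(2) There is a function $\varphi_\Lambda=\gamma_\Lambda+r$ whose Fourier transform is supported in $|\xi|<|\Lambda|/2$ and bounded by $|\Lambda|^{-1/2}$. Moreover $\varphi_{-\Lambda}=\overline{\varphi_\Lambda}$.

*Proof:* Fourier inversion for $w$ and the Fresnel integral give Eq. (3) with

$$r(x)=\int\hat w(t)\big(e(-t^2/2\Lambda)-1\big)e(xt)\,dt.$$

The function $\hat w$ and its first two derivatives are $O(\eta^{-4}(1+t^4)^{-1})$. The bracket and its first two derivatives are $O((1+t^2)/|\Lambda|)$. Two integrations by parts give the bound on $r$.

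For (2), define $\hat\varphi_\Lambda$ by deleting $r$ from Eq. (3). Substitute $\xi=\Lambda s$ in the inversion integral and apply (1) with $-\Lambda$. ∎

Let $I\subset\mathbb T$ be an arc with center $c$ and length $1/A$. Put $\gamma_{I,\Lambda}(\theta)=\sum_{m\in\mathbb Z}\gamma_\Lambda(A(\theta-c+m))$, and define $\varphi_{I,\Lambda}$ in the same way. Then $\gamma_{I,\Lambda}$ is supported in $I$. The function $\varphi_{I,\Lambda}$ is a trigonometric polynomial with frequencies $|j|<A|\Lambda|/2$ and coefficients of modulus at most $A^{-1}|\Lambda|^{-1/2}$. If $I$ runs through a partition of $\mathbb T$ into $A$ equal arcs and each $|\Lambda_I|\ge J$, then for all $\theta$

$$\sum_I|\gamma_{I,\Lambda_I}(\theta)|\le1,\qquad \sum_I|\varphi_{I,\Lambda_I}(\theta)-\gamma_{I,\Lambda_I}(\theta)|=O(\eta^{-4}/J). \tag{4}$$

## III. QUADRATIC PHASES WITH AN EXACTLY FLAT SPECTRUM

The next lemma sharpens the auxiliary polynomial of [11], where Eq. (5) holds only as an approximate upper bound. Equality is needed because a fixed loss here could not be recovered in Section IV.

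*Lemma 5:* For every $\delta>0$ there are a real trigonometric polynomial $F$ on a torus $\mathbb T^{d}$ and a vector $\nu\in\mathbb R^{d}$ such that $|F|<1$, $\|F\|_2^2\ge1-\delta$, and

$$|\hat F(a)|^2=|a\cdot\nu| \tag{5}$$

for every $a$ in the spectrum of $F$. The spectrum consists of the vectors $\pm a$, where $a$ runs through a set of at least two pairwise nonparallel nonzero vectors.

*Proof:* Put $f_0=0$ and $f_j=f_{j-1}+\frac12(1-f_{j-1}^2)\cos2\pi\theta_j$. Then $|f_j|\le1$ and

$$\|f_j\|_2^2\ge\|f_{j-1}\|_2^2+\tfrac18(1-\|f_{j-1}\|_2^2)^2.$$

Fix $f=f_m$ with $m\ge2$ and $\|f\|_2^2\ge1-\delta/2$. The last nonzero coordinate of each frequency of $f$ is $\pm1$. So the spectrum is $\{\pm a_1,\dots,\pm a_r\}$ with $r\ge2$ and the $a_i$ pairwise nonparallel. Constants in this proof may depend on $f$.

Choose $\nu$ with all $a_i\cdot\nu\ne0$. Choose $u_j^0$ orthogonal to $a_j$ and to no other $a_i$. Let $\eta$ be small, put $\Lambda=\eta^{-10}$, and set $u_j=u_j^0+\eta c_j\nu$. For suitable constants $c_j>0$,

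$$\prod_{j=1}^r|a_i\cdot u_j|=(1+O(\eta))\,\frac{\eta|\hat f(a_i)|^2}{|a_i\cdot\nu|}\qquad(1\le i\le r). \tag{6}$$

Define a real trigonometric polynomial on $\mathbb T^{m+r}$ by

$$F^*(\theta,z)=\sum_a\hat f(a)e(a\cdot\theta)\prod_{j=1}^r\varphi_{\mathbb T,\Lambda a\cdot u_j}(z_j).$$

By Eq. (4), for $z\in[-1/2,1/2]^r$ it is within $O(\eta)$ of $f(\theta+\frac\Lambda2\sum_ju_jz_j^2)\prod_jw(z_j)$. Hence $|F^*|\le1+O(\eta)$ and $\|F^*\|_2^2=\|f\|_2^2+O(\eta)$.

The spectrum of $F^*$ lies in the set $\mathcal A$ of pairs $(a,b)$ with $\hat f(a)\ne0$ and $|b_j|<\Lambda|a\cdot u_j|/2$ for all $j$. By Eq. (6), for a suitable constant $C$,

$$|\hat F^*(a,b)|^2\le t_a:=\frac{(1+C\eta)|a\cdot\nu|}{\eta\Lambda^r},\qquad\sum_{(a,b)\in\mathcal A}t_a=\|f\|_2^2+O(\eta).$$

To each coefficient add a number at a right angle to it, so that its squared modulus becomes exactly $t_a$. Choose one of the two directions at random, independently for each pair $\pm(a,b)$, and keep the polynomial real. The added polynomial has variance $O(\eta)$ and degree $O(\Lambda)$ in a fixed number of variables. By the Salem–Zygmund inequality [18], some choice makes its maximum $O(\sqrt{\eta\log\Lambda})$, which tends to $0$ with $\eta$.

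Divide the result by a suitable factor $1+o(1)$, rescale $\nu$, and extend $\nu$ by zeros. Two elements of $\mathcal A$ are parallel only if they agree up to sign. ∎

*Proposition 6:* For every $\delta>0$ there are $\kappa\in[1-\delta,1]$ and a finite partition of $[0,1]$ into intervals $\Delta$ with the following property. Each $\Delta$ carries a real trigonometric polynomial $F_\Delta$ on $\mathbb T^{d_0}$, with $|F_\Delta|\le1$, and a quadratic map $\Phi:\Delta\to\mathbb R^{d_0}$, such that

(1) $|\hat F_\Delta(a)|^2=\kappa|a\cdot\Phi''|$ on $\Delta$ for each $a$ in the spectrum of $F_\Delta$;

(2) the intervals $a\cdot\Phi'(\Delta)$, for all such $\Delta$ and $a$, tile $\mathbb T$ when reduced modulo $1$.

In particular, $\sum_\Delta|\Delta|\,\|F_\Delta\|_2^2=\kappa$.

*Proof:* Take $F$ and $\nu$ from Lemma 5 with $\delta'=1-\|F\|_2^2\le\delta/2$. Apply Theorem 1 with $w_i=|a_i\cdot\nu|$, and put $\kappa=1/(1+2\delta')$.

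For each $h\le H$ take an interval $\Delta$ of length $\kappa/H$ and center $x_h$, with $F_\Delta=F$ and $\Phi'(x)=\omega_h+(x-x_h)\nu/\kappa$. These intervals produce the arcs of Theorem 1.

The uncovered part of $\mathbb T$ is symmetric and has measure $\delta'$. For each of its components $I$ in $(0,1/2)$, take an interval $\Delta$ of length $4\kappa|I|$ with $F_\Delta=\cos2\pi\theta_1$, and let $\Phi_1'$ map $\Delta$ linearly onto $I$. Both conditions hold, and the total length is $\kappa+2\kappa\delta'=1$. ∎

## IV. FOURIER TRANSFORM OF NEARLY BINARY SEQUENCES

Fix the objects of Proposition 6 for $\delta=\alpha/8$. From now on all implied constants are absolute.

We first make the function of Proposition 6 nearly binary by adding corrections. They are kept apart in frequency by the characters of a finite group $G=\mathbb Z_{Q_1}\times\mathbb Z_{Q_2}$. For an integer $T$ put

$$U=\{u\in\mathbb Z^2:0\le u_1<Q_1T,\ 0\le u_2<Q_2T\}.$$

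Write $\bar u$ for the image of $u$ in $G$. For a function $Y(u,y)=\sum_{\zeta\in\widehat G}Y_\zeta(u)\zeta(y)$ on $U\times G$ and for $\xi\in\mathbb T^2$, define

$$S_\xi(\zeta,\zeta')=|U|^{-1/2}\sum_{u\in U}Y_\zeta(u)\,\zeta'(\bar u)\,e(-\xi\cdot u). \tag{7}$$

*Proposition 7:* For every sufficiently small $\eta$ there are such a group $G$, with $\eta^{-1}\le|G|\le\exp(O(\log^5(1/\eta)))$, a set $\Omega\subset\widehat G$, and a set $G'\subset G$ with $|G'|\ge(1-\eta)|G|$, for which the following holds. For every $T\ge|G|^2$ there is a random real function $Y$ on $U\times G$ such that, with $M=\sum_{\zeta\in\Omega}Y_\zeta\,\zeta$:

(1) $M$ is real, $|M|\le1$ and $|Y|\le1$.

(2) For each $\xi$ there is a map $\pi:\widehat G\to\widehat G$, constant on $\Omega$, with

$$|S_\xi(\zeta,\zeta')|\le\mathbf 1[\zeta'=\pi(\zeta)]+|G|^2/T.$$

(3) For $y\in G'$ one has $\mathbb E(1-|Y(u,y)|)\le\rho_1(u)$ and $\frac12\mathbb E(1-M(u,y)Y(u,y))\le\rho_2(u)$. Here $\rho_1,\rho_2\ge0$, the average of $\rho_1$ over $U$ is $O(\eta^{1/5})$, and the average of $\rho_2$ is at most $\alpha/4$.

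*Proof:* Put

$$L=\lceil50\log(1/\eta)\rceil,\quad J=\lceil\eta^{-6}\rceil,\quad J^*=J\lceil\eta^{-2}\rceil,\quad A=2\lceil\eta^{-10}\rceil,$$
$$\beta=2A^LJ^*+2,\qquad R=\beta^{L+2}.$$

We work with $v=(u_1/Q_1T,\,u_2/Q_2T)$ as a continuous variable in $[0,1)^2$. For an interval or square $V$, let $w_V$ be $w$, or its tensor square, rescaled to $V$. The proof has five steps.

*Step 1: A nearly binary function on a torus.*

Put $d=2d_0$ and $\Phi(v)=(\Phi(v_1),\Phi(v_2))\in\mathbb R^d$. For $\theta=(\theta',\theta'')\in\mathbb T^d$ set

$$F_0(v,\theta)=\sum_{\Delta,\Delta'}w_\Delta(v_1)w_{\Delta'}(v_2)F_\Delta(\theta')F_{\Delta'}(\theta'').$$

Then $|F_0|\le1$ and $\|F_0\|_2^2=\kappa^2+O(\eta)$.

For $1\le\ell\le L$ put $d_\ell=d+\ell-1$. Divide $[0,1)^2$ into squares $V$ of side $R^{-\ell}$, and divide $\mathbb T$ into arcs of length $A^{-\ell}$. A *cell of stage $\ell$* is a box $Z=V\times I_1\times\cdots\times I_{d_\ell}$ of this grid. For $j\le\ell$, its projection lies in a unique cell $Z_j$ of stage $j$.

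Given $F_{\ell-1}$, put $h=(1-F_{\ell-1}^2)/2$ and $J_Z=\lfloor J^*\inf_Zh^2\rfloor$. Call $Z$ *active* if $J_Z\ge J$ and $V$ lies in a single rectangle $\Delta\times\Delta'$. For active $Z$ put $h_Z=(J_Z/J^*)^{1/2}$ and

$$g_Z(v,\theta)=h_Z\,w_V(v)\,\gamma_{I_{d_\ell},J_Z}(\theta_{d_\ell})\prod_{i<d_\ell}\gamma_{I_i,J}(\theta_i).$$

Sums over $Z$ will run over the active cells of the current stage. Define

$$g=\sum_Zg_Z,\qquad F_\ell=F_{\ell-1}+\operatorname{Re}\big(e(\theta_{d+\ell})\,g\big).$$

Since $|g|\le h\le1-|F_{\ell-1}|$, one has $|F_\ell|\le1$.

The first derivatives of $F_\ell$ are $O(A^\ell J^*)$ in each $\theta_i$ and $O(R^\ell/\eta)$ in $v$. Hence $F_{\ell-1}$ varies by at most $\eta$ on a cell of stage $\ell$. The cutoffs affect a fraction $O(L\eta)$ of each cell. Therefore

$$\int(h^2-|g|^2)=O(L\eta). \tag{8}$$

Let $f(x)=\sqrt{1-x^2}$, so that $h=f(F_{\ell-1})^2/2$. At points within $(1-x^2)/2$ of $x$ one has $f''\le-2^{-3/2}f(x)^{-3}$. Taylor's formula, averaged over $\theta_{d+\ell}$, gives

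$$\int f(F_\ell)\,d\theta_{d+\ell}\le\tfrac{49}{50}f(F_{\ell-1})+(h^2-|g|^2)^{1/4}.$$

Here we used $0\le h^2-|g|^2\le f(F_{\ell-1})^4$. By Eq. (8) and iteration,

$$\int(1-|F_L|)\le\int f(F_L)=O(\eta^{1/5}). \tag{9}$$

Put $\mu_\ell=\frac12\sum_Zh_Z^2\operatorname{vol}Z$ and $E_\ell=\kappa^2+\sum_{j\le\ell}(\mu_j+\eta)$. Since $\mu_\ell=\|F_\ell\|_2^2-\|F_{\ell-1}\|_2^2+O(L\eta)$, one has

$$E_L\le1+O(L^2\eta). \tag{10}$$

Finally, let $\tilde g_Z$ be $g_Z$ with each $\gamma$ replaced by $\varphi$. It is $w_V(v)$ times a trigonometric polynomial in $\theta$, whose coefficients have squared modulus at most

$$\kappa_\ell=\big(A^{2\ell d_\ell}J^{d_\ell-1}J^*\big)^{-1}.$$

Define $t_\ell=(t_{\ell,i})_i$ by $t_{\ell,i}=(A^\ell J)^{i-1}$ for $i\le d_\ell$ and $t_{\ell,i}=0$ for $i>d_\ell$. The frequencies $a$ of $\tilde g_Z$ give distinct values $a\cdot t_\ell$. These lie in an interval of $n_Z=A^{\ell d_\ell}J^{d_\ell-1}J_Z$ consecutive integers, and

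$$n_Z\le1/\kappa_\ell,\qquad\sum_Zn_Z=2\mu_\ell R^{2\ell}/\kappa_\ell. \tag{11}$$

*Step 2: The group.*

By i), choose distinct primes $m_\ell<q_\ell$ $(1\le\ell\le L)$ between $\eta^{-10}$ and $\eta^{-O(1)}$ such that

$$(1-\eta)E_{\ell-1}/E_\ell\le m_\ell/q_\ell\le E_{\ell-1}/E_\ell.$$

Put $H_\ell=\mathbb Z_{m_\ell}\times\mathbb F_{q_\ell}^2$ and $P_\ell=\prod_{j<\ell}|H_j|$. On $H_\ell$ define

$$\psi_\ell(z,s,s')=\chi_{q_\ell}(s-zs'),\qquad0\le z<m_\ell.$$

Its Fourier coefficient at $(\cdot,\xi,\xi')$ vanishes unless $\xi\ne0$ and $-\xi'/\xi\in\{0,\dots,m_\ell-1\}$. In that case the coefficient has modulus $(m_\ell^2q_\ell)^{-1/2}$. So the spectrum $\mathcal S_\ell$ of $\psi_\ell$ is symmetric, and its complement has density at least $1-m_\ell/q_\ell\ge(\mu_\ell+\eta)/E_\ell$.

Choose primes $p_\ell$ with

$$1\le\frac{p_\ell\,\kappa_\ell|H_\ell|}{4R^{2\ell}P_\ell E_\ell}\le1+\eta. \tag{12}$$

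They increase with $\ell$ and satisfy $p_\ell\ge R^{2\ell-1}/\kappa_\ell$. All the chosen primes are distinct, so

$$G=\prod_{\ell=1}^L(\mathbb F_{p_\ell}\times H_\ell)$$

has the form $\mathbb Z_{Q_1}\times\mathbb Z_{Q_2}$. Also $\log R=O(L^3)$, $\log p_\ell=O(L^4)$ and $\log|G|=O(L^5)$.

Write $y=(y_\ell,x_\ell)_\ell$ for an element of $G$, and put $\sigma_\ell=\chi_{p_\ell}(y_\ell)\psi_\ell(x_\ell)$. Let $G'$ be the set where no $\sigma_\ell$ vanishes. Let $\Omega$ be the set of characters whose $H_\ell$-component lies in $\mathcal S_\ell$ for every $\ell$.

To each pair $(Z,x_{<\ell})$, where $Z$ is active of stage $\ell$ and $x_{<\ell}=(x_1,\dots,x_{\ell-1})$, we assign a homomorphism $\lambda_{Z,x_{<\ell}}:\mathbb F_{p_\ell}\times H_\ell\to\mathbb T$. We require that the characters

$$e\big(\pm(\lambda_{Z,x_{<\ell}}(y_\ell,x_\ell)+(a\cdot t_\ell)y_\ell/p_\ell)\big) \tag{13}$$

be distinct, for all pairs, all frequencies $a$ of $\tilde g_Z$ and both signs, and have $H_\ell$-component outside $\mathcal S_\ell$.

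For each element of $\widehat H_\ell\setminus\mathcal S_\ell$, fill the residues $1,\dots,(p_\ell-1)/2$ successively with intervals of lengths $n_Z$. Each time fewer than $p_\ell/R$ residues are wasted. By Eq. (12), the usable length in total is at least

$$\frac{\mu_\ell+\eta}{E_\ell}\,|H_\ell|\,\frac{p_\ell}2\Big(1-\frac3R\Big)\ge\frac{2\mu_\ell R^{2\ell}P_\ell}{\kappa_\ell}.$$

By Eq. (11), this accommodates all pairs. The minus sign in Eq. (13) uses the negative residues. For inactive cells put $\lambda=0$.

*Step 3: The function $Y$ and its values.*

Let $\vartheta\in\mathbb T^{d+L}$ be uniformly random, and put $\vartheta_i'=\vartheta_i+\sum_jt_{j,i}y_j/p_j$. For a cell $Z$ of stage $\ell$, let $c(Z_j)$ be the center of the square of $Z_j$. Define

$$\theta_i^Z=\vartheta_i'+T\Phi_i(v)\qquad(i\le d), \tag{14}$$

and, for $j\le\ell$,

$$\begin{aligned}\theta_{d+j}^Z={}&\vartheta_{d+j}'+\frac T2(1-\eta)R^j|v-c(Z_j)|^2+\lambda_{Z_j,x_{<j}}(y_j,x_j)\\&+\beta^j\sum_{i<j}\frac{\operatorname{ind}y_i}{p_i-1}+\frac{1-\sigma_j}4.\end{aligned} \tag{15}$$

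The angles in Eq. (14) do not depend on $Z$. Using them, put $M=\sigma_1\cdots\sigma_LF_0(v,\theta)$. Put

$$\Xi_\ell=\Big(\prod_{j\ne\ell}\sigma_j\Big)\sum_Z\operatorname{Re}\Big(e\Big(\theta^Z_{d+\ell}-\frac{1-\sigma_\ell}4\Big)\tilde g_Z(v,\theta^Z)\Big),\qquad Y=M+\sum_{\ell=1}^L\Xi_\ell.$$

Here $\Xi_\ell=0$ whenever the product in front vanishes.

The angle $\theta_i^Z$ depends on $Z$ only through $V,I_1,\dots,I_{i-1}$. We may therefore sum over $I_{d_\ell}$, then over $I_{d_\ell-1}$, and so on, using Eq. (4) each time. This gives

$$\sum_Z|\tilde g_Z(v,\theta^Z)-g_Z(v,\theta^Z)|\le(1+\eta)^{d_\ell}-1=O(L\eta).$$

For $y\in G'$, define one vector $\theta\in\mathbb T^{d+L}$ recursively by Eq. (14) and Eq. (15), taking for $Z_j$ the cell that contains $(v,\theta_1,\dots,\theta_{d_j})$. If $g_Z(v,\theta^Z)\ne0$, induction on $i$ shows that $\theta_i^Z=\theta_i$. Hence

$$M=\sigma_1\cdots\sigma_LF_0(v,\theta),\qquad Y=\sigma_1\cdots\sigma_LF_L(v,\theta)+O(L^2\eta). \tag{16}$$

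Each $\theta_i$ is $\vartheta_i$ plus a function of $v$, $y$ and the earlier coordinates. So $\theta$ is uniform for fixed $v$ and $y$. For $y\notin G'$, one has $M=0$ and at most one $\Xi_\ell$ is nonzero, so $|Y|\le1/2+O(L\eta)$.

It follows that (1) holds up to a factor $1+O(L^2\eta)$. Since $\int F_0F_L\,d\theta=\int F_0^2\,d\theta$, the inequalities in (3) hold with

$$\rho_1=\int(1-|F_L|)\,d\theta+O(L^2\eta),\qquad\rho_2=\frac12\int(1-F_0^2)\,d\theta+O(L^2\eta).$$

The two integrals are $O(R^L/\eta)$-Lipschitz in $v$. Their averages over $U$ thus differ from their integrals in $v$ by $O(\eta)$. Eq. (9) and $\kappa^2\ge1-\alpha/4$ give the bounds stated in (3).

*Step 4: The Fourier coefficients on $G$.*

Expand $\Xi_\ell$ according to $Z$, the value of $x_{<\ell}$, the frequency $a$, and the two conjugate halves of the real part. Each term is

$$c\,w_V(v)\,e\big(T(\phi_1(v_1)+\phi_2(v_2))\big)\prod_{j=1}^Lf_j(y_j,x_j),$$

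where $|c|^2\le\kappa_\ell/4$ and $\phi_1,\phi_2$ are quadratic. Since $|a_i|<\beta/2$, one has

$$|\phi_i''|=(1-\eta)R^\ell+O(L\beta R^{\ell-1})\in[(1-2\eta)R^\ell,R^\ell]. \tag{17}$$

The factors $f_j$ are of three kinds.

*Case 1:* $j>\ell$. The factor is $\sigma_j$ times an additive character of $y_j$. Its coefficients have modulus at most $(p_jm_j^2q_j)^{-1/2}$ and vanish unless the $H_j$-component lies in $\mathcal S_j$.

*Case 2:* $j=\ell$. The factor is the single character in Eq. (13).

*Case 3:* $j<\ell$. The factor is the indicator of one value of $x_j$, times an additive and a multiplicative character of $y_j$. Up to conjugation and a multiple of $(p_j-1)/2$, the exponent of the multiplicative character is

$$\beta^\ell+\sum_{j<i<\ell}a_{d+i}\beta^i.$$

This number lies strictly between $0$ and $(p_j-1)/2$, so the character is nontrivial. By ii), the coefficients of $f_j$ have modulus at most $p_j^{-1/2}|H_j|^{-1}$.

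Thus the spectrum of $M$ lies in $\Omega$, and the spectra of the $\Xi_\ell$ avoid $\Omega$. For $\zeta\notin\Omega$, the last index whose $H$-component lies outside $\mathcal S$ determines $\ell$. The $\ell$th component of $\zeta$ then determines the term, by Step 2. So $Y_\zeta$ is either zero or a single function $c_\zeta w_V\,e(T(\phi_1+\phi_2))$. By Eq. (12),

$$|G|\,|c_\zeta|^2\le\frac{\kappa_\ell\,p_\ell|H_\ell|}{4P_\ell}\prod_{j>\ell}\frac{q_j}{m_j}\le(1+O(L\eta))E_LR^{2\ell}. \tag{18}$$

For $\zeta\in\Omega$, the function $Y_\zeta$ is a sum of $O(1)$ terms

$$c'\,\hat F_\Delta(a)\hat F_{\Delta'}(a')\,w_\Delta(v_1)w_{\Delta'}(v_2)\,e\big(Ta\cdot\Phi(v_1)+Ta'\cdot\Phi(v_2)\big).$$

The factor $c'$ depends on the term. As in Case 1, it satisfies

$$|G|\,|c'|^2\le\prod_j\frac{q_j}{m_j}\le(1+O(L\eta))E_L/\kappa^2. \tag{19}$$

*Step 5: The Fourier transform in $v$.*

Apply Lemma 4 (1) in each variable. Use Eq. (17) and Eq. (18) for $\zeta\notin\Omega$, and Proposition 6 and Eq. (19) for $\zeta\in\Omega$. Together with Eq. (10), this gives

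$$|U|^{1/2}\,|\hat Y_\zeta(T\omega)|\le(1+O(L^2\eta))\,\mathbf 1[\omega\in D_\zeta]+r_\zeta(\omega)\qquad(\omega\in\mathbb R^2).$$

The sum of $r_\zeta$ over any coset of $\mathbb Z^2$ is $O(\eta^{-4}R^L/T)$, which is at most $|G|^2/T$.

For $\zeta\notin\Omega$, the set $D_\zeta$ is an open rectangle with sides at most $1$. For $\zeta\in\Omega$, it is the union of the interiors of the rectangles $a\cdot\Phi'(\Delta)\times a'\cdot\Phi'(\Delta')$, and it does not depend on $\zeta$. In both cases $D_\zeta$ meets each coset of $\mathbb Z^2$ at most once.

Write $\zeta'(\bar u)=e(b_1u_1/Q_1+b_2u_2/Q_2)$. Poisson summation gives

$$S_\xi(\zeta,\zeta')=|U|^{1/2}\sum_{m\in\mathbb Z^2}\hat Y_\zeta\big(T(Q_1\xi_1-b_1+Q_1m_1,\ Q_2\xi_2-b_2+Q_2m_2)\big).$$

As $\zeta'$ and $m$ vary, the points in the inner parentheses run once through a coset of $\mathbb Z^2$. Let $\pi(\zeta)$ be the character $\zeta'$ for which such a point lies in $D_\zeta$, or the trivial character if there is none. This proves (2) up to a factor $1+O(L^2\eta)$.

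Dividing $Y$ by a suitable factor $1+O(L^2\eta)$ gives (1) and (2) exactly, and it preserves (3). ∎

The group variable is now removed. We take $K$ copies of $Y$ in a cycle, and the position in each copy serves as the group variable of the preceding one.

*Theorem 8:* There is an absolute constant $c>0$ such that, for all large $n$, some sequence $X$ of length $n$ satisfies

$$|X(t)|\le1,\qquad\max_\xi|\hat X(\xi)|^2\le n,\qquad\sum_tX(t)^2\ge(1-\epsilon)n, \tag{20}$$

where $\epsilon=\exp(-c(\log n)^{1/7})$.

*Proof:* Put $\eta=\exp(-c_1(\log n)^{1/7})$ and $K=\lceil3\alpha^{-1}\log(1/\eta)\rceil$. Take $G$ from Proposition 7, and let $T$ be the largest integer with $(|G|T^2)^K\le n$. Since $K^2\log|G|=O(c_1^7\log n)$, a small constant $c_1$ ensures that $T\ge|G|^{3K}$. In particular $(1-\eta)n\le|U|^K\le n$.

Write the polynomial of Corollary 3 as

$$\Psi(\varepsilon)=\sum_{\mathcal I}c_{\mathcal I}\prod_{i\in\mathcal I}(\varepsilon_i-1).$$

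Each $c_{\mathcal I}$ is an average of values $\pm\Psi$, so $|c_{\mathcal I}|\le1$. Also $c_{\mathcal I}=0$ for $|\mathcal I|\ge K/2$.

Take independent copies $Y^{(i)}$ of $Y$, indexed by $i\in\mathbb Z_K$. For $(u^{(i)})_i\in U^K$, let $y_i$ be the value of $Y^{(i)}$ at $(u^{(i)},\bar u^{(i+1)})$, and let $m_i$ be the value of $M^{(i)}$ there. Define

$$X=\sum_{\mathcal I}c_{\mathcal I}\prod_{i\in\mathcal I}(y_i-m_i)\prod_{i\notin\mathcal I}m_i. \tag{21}$$

*Values.* Eq. (21) is linear in each pair $(m_i,y_i)$. Its value is therefore the expectation obtained when all $m_i$ and $y_i$ are replaced by independent signs $m_i'$ and $y_i'$ with these means. For signs it equals $\Psi(\varepsilon)\prod_im_i'$, where $\varepsilon_i=m_i'y_i'$. Hence $|X|\le1$.

*Spectrum.* Expand each $Y^{(i)}$ in characters. For $\zeta=(\zeta_i)\in\widehat G^K$ put $\mathcal I(\zeta)=\{i:\zeta_i\notin\Omega\}$. By Eq. (7), the Fourier transform of the array $X$ is

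$$\hat X(\xi_1,\dots,\xi_K)=|U|^{K/2}\sum_{\zeta\in\widehat G^K}c_{\mathcal I(\zeta)}\prod_{i\in\mathbb Z_K}S^{(i)}_{\xi_i}(\zeta_i,\zeta_{i-1}).$$

Let $\pi_i$ be the map of Proposition 7 (2) for the $i$th factor. Call $\zeta$ *closed* if $|\mathcal I(\zeta)|<K/2$ and $\zeta_{i-1}=\pi_i(\zeta_i)$ for all $i$.

There is at most one closed $\zeta$. Indeed, any two of them have a common index $i$ at which both entries lie in $\Omega$. Since $\pi_i$ is constant on $\Omega$, they agree at $i-1$, and then at every index around the cycle. Consequently

$$|U|^{-K/2}|\hat X|\le1+|G|^K\big((1+|G|^2/T)^K-1\big)\le1+\eta.$$

*Energy.* Choose the $u^{(i)}$ independently and uniformly. The event $\mathcal E$ that all $\bar u^{(i)}$ lie in $G'$ has probability at least $1-K\eta$. By Proposition 7 (3),

$$\mathbb E\Big[\mathbf 1_{\mathcal E}\Big(1-\prod_i|y_i|\Big)\Big]=O(K\eta^{1/5}).$$

Given positions in $\mathcal E$, the signs $\varepsilon_i$ are independent, and $\varepsilon_i=-1$ with probability at most $\rho_2(u^{(i)})$. If $W$ counts the negative signs, then $\mathbb E[\mathbf 1_{\mathcal E}2^W]\le(1+\alpha/4)^K$. So $\Pr(\mathcal E,\ W>\alpha K)\le\eta$. Since $\prod_iy_i'=\prod_i\varepsilon_i\prod_im_i'$, Corollary 3 gives

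$$\mathbb E\Big[\mathbf 1_{\mathcal E}\Big|X-\prod_iy_i\Big|\Big]=O(\eta).$$

Hence for some choice of the $Y^{(i)}$, the average of $1-X^2$ over $U^K$ is $O(K\eta^{1/5})$.

List the array in lexicographic order. Each value of the Fourier transform of the resulting sequence is a value of the transform of the array. Divide by $1+\eta$ and pad with zeros to length $n$. ∎

## V. NEW FAMILIES OF BINARY SEQUENCES

Let $N$ be large and $1\le k\le\log N$. Let $p$ be the largest prime with $p^4+p^2\le N$. By i), $N=p^4(1+O(p^{-0.4}))$. Put

$$n=p^2-p+1,\qquad D=\lceil4k\rceil+3.$$

There are $p^{D-2}\ge N^k$ monic polynomials of degree $D$ over $\mathbb F_p$ whose coefficients of $x^{D-1}$ and $x^0$ vanish. Let $\mathcal P$ be a set of $\lceil N^k\rceil$ of them. If $f,g\in\mathcal P$ and $u\in\mathbb F_p$, then $g(x+u)-f(x)$ is nonconstant unless $f=g$ and $u=0$. Its degree is at most $D-1$, so it takes each value at most $D-1$ times.

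Identify $\mathbb F_p$ with $\{0,\dots,p-1\}$. Let $\chi^*$ be $\chi_p$ with its value at $0$ changed to $1$. For $u\ne0$,

$$\Big|\sum_{x\in\mathbb F_p}\chi^*(x)\chi^*(x+u)\Big|=|-1+\chi_p(u)+\chi_p(-u)|\le3. \tag{22}$$

*Definition 9:* For $f\in\mathcal P$, $0\le i\le p-2$ and $0\le j\le p-1$, put

$$t_f(i,j)=f(i)+pf(j)+p^2i+p^3j.$$

Let $\varepsilon_{f,i}$ and $\varepsilon'_{f,j}$ be independent uniform signs. The sequence $A_f$ has the value $\varepsilon_{f,i}\varepsilon'_{f,j}\chi^*(i-j)$ at $t_f(i,j)$ and is zero elsewhere.

For fixed $j$, the intervals $[t_f(i,j),t_f(i,j)+n)$ are disjoint and lie in $[p^3j,p^3(j+1))$. So all $p(p-1)$ of these intervals are disjoint subsets of $[0,p^4)$.

*Lemma 10:* Unless $f=g$ and $\tau=0$, the correlation $C_{A_f,A_g}(\tau)$ is a polynomial of degree at most $4$ in the signs, and the absolute values of its coefficients sum to at most $4(D-1)^2$. For fixed $f$ and $g$, each monomial occurs for at most four values of $\tau$.

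*Proof:* The pairs $(i,j)$ and $(i',j')$ contribute when

$$\tau=\Delta_0+p\Delta_1+p^2\Delta_2+p^3\Delta_3,$$

where $\Delta_0=g(i')-f(i)$, $\Delta_1=g(j')-f(j)$, $\Delta_2=i'-i$ and $\Delta_3=j'-j$. Each $|\Delta_s|<p$, so $\tau$ allows at most two values of $\Delta_0$ and two values of $\Delta_3$. Fix them. This fixes $\Delta_1$ modulo $p$. It suffices to bound the remaining contribution by $(D-1)^2$.

*Case 1:* $f\ne g$ or $\Delta_3\ne0$.

There are at most $D-1$ choices of $j$. Each determines $\Delta_1$, and hence $\Delta_2$. If $f\ne g$ or $\Delta_2\ne0$, there are at most $D-1$ choices of $i$. Otherwise $i'=i$, and all $i$ contribute to the single monomial $\varepsilon'_{f,j}\varepsilon'_{f,j'}$. By Eq. (22), their total coefficient is at most $4\le D-1$ in magnitude.

*Case 2:* $f=g$ and $\Delta_3=0$.

Then $\Delta_1=0$. So $\Delta_2$ is determined, and it is nonzero because $\tau\ne0$. There are at most $D-1$ choices of $i$. For each, all $j$ contribute to $\varepsilon_{f,i}\varepsilon_{f,i'}$, with total coefficient at most $3$ in magnitude.

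Finally, a monomial determines $\tau$ up to the exchanges $i\leftrightarrow i'$ and $j\leftrightarrow j'$. ∎

Take $X$ and $\epsilon$ from Theorem 8. By the Fejér–Riesz theorem there is a real sequence $h$ of length $n$ with

$$|\hat X|^2+|\hat h|^2=n. \tag{23}$$

Then $\sum_th(t)^2\le\epsilon n$, and

$$C_{X,X}(\delta)=-C_{h,h}(\delta)\quad(\delta\ne0),\qquad\sum_\delta C_{h,h}(\delta)^2=\int|\hat h|^4\le\epsilon n^2. \tag{24}$$

*Definition 11:* Let $B_f$ have independent uniform signs on the union of the intervals $[t_f(i,j),t_f(i,j)+n)$, and be zero elsewhere. Put

$$r_f=X*A_f+n^{-1/2}\,h*B_f.$$

This is a sequence of length $N$. Put $q=(2k+2)\log N$ and $\mu=3q^2\sqrt\epsilon$. If $|r_f|\le1+\mu$ for all $f$, choose all $s_f(t)\in\{\pm1\}$, $0\le t<N$, independently with means $r_f(t)/(1+\mu)$. The family is

$$\mathcal F^k=\{s_f\mid f\in\mathcal P\}.$$

The second term of $r_f$ is needed because the sidelobes of the $p(p-1)$ copies of $X$ add coherently in the autocorrelation. Its mean autocorrelation cancels them exactly.

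*Theorem 12:* There is an absolute constant $N_0$ such that, for all $N\ge N_0$ and $1\le k\le\log N$, with positive probability $\mathcal F^k$ consists of $\lceil N^k\rceil$ binary sequences of length $N$ and satisfies

$$C_{\max}\le200k^2\sqrt N.$$

*Proof:* Exclude throughout the case $f=g$, $\tau=0$. Expanding the convolutions gives

$$\begin{aligned}C_{r_f,r_g}(\tau)={}&\sum_\delta C_{X,X}(\delta)\,C_{A_f,A_g}(\tau-\delta)+n^{-1}\sum_{t,t'}B_f(t)B_g(t')\,C_{h,h}(\tau+t-t')\\&+n^{-1/2}\big(C_{X*A_f,\,h*B_g}(\tau)+C_{h*B_f,\,X*A_g}(\tau)\big).\end{aligned} \tag{25}$$

By Lemma 10, the term $\delta=0$ has magnitude at most $4(D-1)^2n$.

If $f=g$, the term $\delta=\tau$ equals $p(p-1)C_{X,X}(\tau)$. The terms $t=t'$ of the second sum then total $p(p-1)C_{h,h}(\tau)$. These two contributions cancel by Eq. (24).

Everything else in Eq. (25) is a polynomial of degree at most $4$ in independent signs. We bound the second moments of its parts.

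- By Lemma 10 and Eq. (24), the remaining terms of the first sum have second moment at most $4\cdot16(D-1)^4\epsilon n^2$.
- By Eq. (24), the remaining terms of the second sum have second moment at most $2\epsilon N$.
- Since $\mathbb E|\hat A_f|^2=p(p-1)$, each of the two mixed terms has second moment at most
$$n^{-1}p(p-1)\int|\hat X|^2|\hat h|^2\le\epsilon N.$$

Also, each entry of $n^{-1/2}h*B_f$ has second moment at most $\epsilon$.

There are $O(N^{2k+1})$ triples $(f,g,\tau)$. By iii) and the union bound, with probability $1-O(1/N)$ all of them satisfy

$$|C_{r_f,r_g}(\tau)|\le4(D-1)^2n+O(q^2D^2\sqrt{\epsilon N}), \tag{26}$$

and $|r_f-X*A_f|\le\mu$ for all $f$. Fix such an outcome. The copies of $X$ in $X*A_f$ are disjoint, so $|r_f|\le1+\mu$ and the rounding is defined. These copies cover all but $O(Np^{-0.4})$ positions. Hence Eq. (20) gives

$$\sum_{t=0}^{N-1}\operatorname{Var}s_f(t)=O(\mu N).$$

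The mean of $C_{s_f,s_g}(\tau)$ is $(1+\mu)^{-2}C_{r_f,r_g}(\tau)$. Its summands are independent if $f\ne g$. If $f=g$, they split into two independent families according to the parity of $\lfloor t/|\tau|\rfloor$, in the sense that the summands within each family are independent. Each summand has variance at most $\operatorname{Var}s_f(t)+\operatorname{Var}s_g(t+\tau)$. By Bernstein's inequality and the union bound, with probability $1-O(1/N)$ every correlation is within

$$O(\sqrt{\mu Nq}+q) \tag{27}$$

of its mean.

Now $q\le4\log^2N$, while $\epsilon$ tends to zero faster than every power of $1/\log N$. So the errors in Eq. (26) and Eq. (27) are $o(k^2\sqrt N)$, uniformly in $k$. Since $n\le\sqrt N$ and $D-1\le7k$, one has

$$C_{\max}\le(196+o(1))k^2\sqrt N.$$

This is less than $N$, so the sequences $s_f$ are distinct. ∎

Combining Theorem 12 with Eq. (1), and passing to subfamilies, gives the following.

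*Corollary 13:* Fix $k\ge1$. For all large $N$ and every family size between $2$ and $N^k$, the least value of $C_{\max}$ over binary families of length $N$ lies between $\frac12\sqrt N$ and $200k^2\sqrt N$. The families of Theorem 12 also have all nontrivial periodic and odd correlations at most $400k^2\sqrt N$ in magnitude.

Table I compares the result with earlier ones.

TABLE I

UPPER BOUNDS ON THE MAXIMUM APERIODIC CORRELATION.

| Family | Alphabet | Length $N$ | Family size | $C_{\max}$ |
|---|---|---|---|---|
| Gold sequences | binary | $2^m-1$, $m$ odd | $N+2$ | $O(\sqrt N\log N)$ |
| Large Kasami set and [1] | binary | $2^m-1$, $m$ even | about $N^{3/2}$ | $O(\sqrt N\log N)$ |
| Random sequences [7] | binary | any | $N^k$ | $O(\sqrt{kN\log N})$ |
| Alltop sequences [8] | $N$-ary | prime | $N$ | $O(\sqrt N)$ |
| Truncated $m$-sequence [9] | binary | any | $1$ | $O(\sqrt N)$ |
| The families $\mathcal F^k$ | binary | any large $N$ | $\lceil N^k\rceil$ | $200k^2\sqrt N$ |

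## VI. CONCLUSIONS

Binary families of any polynomial size and any large length attain the order $\sqrt N$ of the Welch bound for aperiodic, periodic and odd correlation at the same time. The main tool is the quantitative flatness estimate of Theorem 8.

The result is an existence theorem. The construction uses random choices, and $N_0$ is far beyond practical lengths. The best dependence on $k$ also remains open: the bound here grows like $k^2$, whereas the Sidelnikov bound [19] forces growth only like $\sqrt k$.
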